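\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nothing}[theorem]{}

\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\irC}{{\mathcal C}^{\rm irr}}
\newcommand{\siC}{{\mathcal C}^{\rm sing}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Irregular Locus of a Commuting Variety]
{The Irregular Locus of a Commuting Variety:\\
A Short Proof of Popov's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


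\begin{abstract}
Let $\C$ be the variety of commuting pairs in a noncommutative
reductive Lie algebra $\g$ over an algebraically closed field of
characteristic zero, and let $\irC$ consist of the pairs whose
centralizer has dimension greater than $\rk\g$. V.\,L.~Popov proved
that $\cod_\C\irC=5-l$, where $l$ is the largest lacety of a simple
ideal of $\g$. We give a short proof that needs no decomposition
classes, no lists of nilpotent orbits, and no structure constants. Its
main point is that an irregular commuting pair of nilpotent elements
lies in the nilradical of a parabolic subalgebra of semisimple rank
one. This turns the lower bound into a count of positive roots. We also
recover Popov's results on the singular locus of $\C$, on components of
$\irC$ of codimension $4$, and on the rationality of $\C$.
\end{abstract}

\maketitle

\section{\bf Introduction}

\begin{nothing}
Fix an algebraically closed field $k$ of characteristic zero and a
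connected noncommutative reductive group $G$ over $k$. Let $\g$ be its
Lie algebra, $m$ its dimension, and $r$ its rank. For a Lie algebra
$\fa$, write
\[
\C(\fa):=\{(x,y)\in\fa\times\fa\mid [x,y]=0\}.
\]
We are concerned with two closed subsets of $\C:=\C(\g)$. One is the
singular locus $\siC$. The other is the {\it irregular locus}
\[
\irC:=\{(x,y)\in\C\mid\dim\g_{x,y}>r\},
\]
where $\g_{x,y}$ is the common centralizer of $x$ and $y$. It consists
of the points whose $G$-orbits are not of maximal dimension
(see Subsection \ref{dim}).

Popov \cite{Po} studied these loci in connection with the conjecture
that $\C$ is normal and the conjecture that
\begin{enumerate}
\item[(R)] the coordinates of $[x,y]$ generate the ideal of $\C$ in
$k[\g\times\g]$.
\end{enumerate}
A proof of both conjectures has been given in the recent preprint
\cite{SY}; we make no use of it.
\end{nothing}

\begin{nothing}
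Let $l$ be the largest {\it lacety} of a simple ideal of $\g$. Thus
$l=3$ if the Dynkin diagram of $\g$ has a triple edge, $l=2$ if it has
a double edge and no triple one, and $l=1$ otherwise. Our purpose is to
give a simpler proof of the main theorem of \cite{Po}:

\begin{theorem}[Popov]\label{main}
$\cod_\C\irC=5-l$.
\end{theorem}

The same argument gives

\begin{theorem}[Popov]\label{component}
For each root $\alpha$ of $\g$ relative to a Cartan subalgebra, the
variety $\overline{G(\Ker\alpha\times\Ker\alpha)}$ has codimension $4$
in $\C$ and is an irreducible component of $\irC$.
\end{theorem}
\end{nothing}

\begin{nothing}
The other results of \cite{Po} take only a few lines each, and we
include them for completeness.

\begin{theorem}[Popov]\label{singular}
We have $(0,0)\in\siC\subseteq\irC$. Property {\rm(R)} implies that
$\siC=\irC$.
\end{theorem}

Combining Theorems \ref{main} and \ref{singular}, one obtains

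\begin{corollary}
$\cod_\C\siC\geqslant 5-l\geqslant 2$.
\end{corollary}

\begin{theorem}[Popov]\label{rational}
$\C$ is birationally isomorphic to an affine space.
\end{theorem}
\end{nothing}

\begin{nothing}
In \cite{Po}, the variety $\irC$ is cut into pieces according to the
decomposition class of the first coordinate, and Theorem \ref{main} is
reduced to a question about centralizers of nilpotent elements in rank
$\leqslant 3$. That question is answered orbit by orbit for
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, $\mathfrak{sl}_3$,
$\mathfrak{so}_5$, and the subregular orbit of ${\sf G}_2$, using bases
of centralizers and ranks of matrices with parameters. Jordan normal
forms are used in rank $3$. Bulois \cite{Bu} adapted this method to
symmetric Lie algebras. For the commuting scheme of $\mathfrak{gl}_n$,
see also \cite{LV}.

We apply the Jordan decomposition to both coordinates at once. This
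reduces the problem to the dimension of the variety $\M(\s)$ of
irregular commuting pairs of {\it nilpotent} elements in a semisimple
algebra $\s$. Such a pair spans a linear space without regular
elements, so it is conjugate to a pair in one of $\rk\s$ fixed
hyperplanes in the nilradical of a Borel subalgebra. It follows that
\begin{equation}\label{key}
\dim\M(\s)\leqslant 3(p-1),
\end{equation}
where $p$ is the number of positive roots of $\s$. In the proof that
$\cod_\C\irC\geqslant 5-l$, this estimate replaces the whole analysis
of individual orbits. For the opposite inequality, one construction
serves both ${\sf B}_2$ and ${\sf G}_2$. It also shows how the lacety
enters the answer: $l+1$ is the number of roots in a root string.

Several ingredients are borrowed. Passing to Levi subalgebras goes back
to Richardson \cite{R}, and the observation that only semisimple ranks
$\leqslant 3$ matter is Popov's. Lemma \ref{bounds}(i) is the usual
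dimension count for nilpotent commuting varieties, see \cite{Pr}, where
linear combinations of a commuting pair are also exploited. Kostant's
criterion (F3) below is applied in \cite{Po} to single irregular
elements, and for ${\sf G}_2$ our element $e$ of Subsection
\ref{ranktwo} is the one used there. The tangent space computation in
Section 2 is that of \cite{Po}. The vector bundle used for Theorem
\ref{rational} is well known, cf.\;\cite[\S5]{Gi}. Our contribution is
the use of \eqref{key} and the uniform argument of Subsection
\ref{ranktwo}.
\end{nothing}

\begin{nothing}
Besides basic structure theory, we rely on three classical facts, all
of which are also used in \cite{Po}.
\begin{enumerate}
\item[(F1)] If $\ft$ is a Cartan subalgebra of $\g$, then
$G(\ft\times\ft)$ is dense in $\C$, see \cite{R}.
\item[(F2)] A semisimple Lie algebra has finitely many nilpotent
orbits, see \cite{K}, \cite{TY}.
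\item[(F3)] Let $z$ be an element of the sum of the positive root
spaces of a semisimple Lie algebra $\s$. If $z$ has a nonzero component
in every simple root space, then its centralizer in $\s$ has dimension
$\rk\s$, see \cite[\S5]{K}, \cite{TY}.
\end{enumerate}
\end{nothing}

\begin{nothing}{\it Notational conventions.}

\smallskip

$x_s$ and $x_n$ are the semisimple and nilpotent parts of $x\in\g$.

$\fa_x$ is the centralizer of $x$ in a subalgebra $\fa$, and
$\fa_{x,y}:=\fa_x\cap\fa_y$.

$\ft$ is a fixed Cartan subalgebra of $\g$, and $\Delta$ is a base of
its root system.

$\g(I)\supseteq\ft$ is the standard Levi subalgebra attached to
$I\subseteq\Delta$.

$\ft(I)$ is the center of $\g(I)$; its dimension is $r-|I|$.

$\s(I):=[\g(I),\g(I)]$; it has rank $|I|$, and
$\g(I)=\ft(I)\oplus\s(I)$.

$G(Y)$ is the union of the $G$-orbits of the points of $Y$.

\smallskip

The dimension of a constructible set is that of its closure.
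\end{nothing}

\section{\bf The commutator morphism}

\begin{nothing}\label{dim}
By (F1), the variety $\C$ is irreducible. If $(x,y)\in\C$ and $x$ is
regular semisimple, then $\g_{x,y}=\g_x$ is a Cartan subalgebra. Such
pairs form a dense open subset of $\C$, so $r$ is the least value of
$\dim\g_{x,y}$ on $\C$. Projecting this subset to the first factor, we
also find that
\begin{equation}\label{dimC}
\dim\C=m+r.
\end{equation}
\end{nothing}

\begin{nothing}{\it Proof of Theorem {\rm\ref{singular}}.}
Both $\g\times\{0\}$ and $\{0\}\times\g$ lie in $\C$. So the tangent
space of $\C$ at $(0,0)$ has dimension $2m>m+r$, and this point is
singular.

Let $\mu(x,y):=[x,y]$ and let $z=(x,y)\in\C$. The image of $d_z\mu$ is
$[\g,x]+[\g,y]$. For a nondegenerate invariant symmetric form on $\g$,
the orthogonal complement of this subspace is $\g_{x,y}$. Therefore
\[
\dim\Ker d_z\mu=m+\dim\g_{x,y},
\]
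and by \eqref{dimC} this exceeds $\dim\C$ exactly when $z\in\irC$. It
remains to note that the tangent space of $\C$ at $z$ is contained in
$\Ker d_z\mu$, and coincides with it if (R) holds. \quad$\square$
\end{nothing}

\section{\bf Reduction to nilpotent pairs and lower bounds}

\begin{nothing}
For a semisimple Lie algebra $\s$, consider the closed set
\[
\M(\s):=\{(x,y)\in\C(\s)\mid x,y\text{ are nilpotent and }
\dim\s_{x,y}>\rk\s\}.
\]
It is empty if $\s=0$. Otherwise it contains $(0,0)$, and we denote its
codimension in $\C(\s)$ by
\begin{equation}\label{c}
c(\s):=\dim\s+\rk\s-\dim\M(\s).
\end{equation}
For $I\subseteq\Delta$, put
\begin{align*}
U(I)&:=\{(a,b)\in\ft(I)\times\ft(I)\mid\g_{a,b}=\g(I)\},\\
X(I)&:=G\bigl(U(I)+\M(\s(I))\bigr)\subseteq\C.
\end{align*}
The set $U(I)$ is open and dense in $\ft(I)\times\ft(I)$.

\begin{lemma}\label{reduction}\
\begin{enumerate}
\item[\rm(i)] $\irC$ is the union of the sets $X(I)$ with
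$\varnothing\neq I\subseteq\Delta$.
\item[\rm(ii)] $\cod_\C X(I)=c(\s(I))$ for every such $I$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} Let $(x,y)\in\C$. Then $x_s,y_s,x_n,y_n$ commute
pairwise. The elements $x_s,y_s$ lie in a common Cartan subalgebra, so
$\g_{x_s,y_s}$ is the centralizer of a general linear combination of
them, and hence is a Levi subalgebra. After conjugation it equals some
$\g(I)$. Then $(x_s,y_s)\in U(I)$, and $x_n,y_n$ belong to $\s(I)$,
being nilpotent elements of $\g(I)$. Conversely, the sum of a point of
$U(I)$ and a commuting pair of nilpotent elements of $\s(I)$ is a point
of $\C$ with these two summands as its Jordan components. For any such
point,
\[
\g_{x,y}=\g(I)_{x_n,y_n}=\ft(I)\oplus\s(I)_{x_n,y_n}.
\]
Thus $\dim\g_{x,y}>r$ if and only if $(x_n,y_n)\in\M(\s(I))$, and (i)
follows.

The set $X(I)$ is the image of the $G$-equivariant morphism
\[
G\times U(I)\times\M(\s(I))\rightarrow\C,\qquad (g,u,v)\mapsto g(u+v).
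\]
Let $N$ be the normalizer of $\g(I)$ in $G$. It preserves $U(I)$ and
$\M(\s(I))$, and $\dim N=\dim\g(I)$ because $\g(I)$ contains $\ft$. If
$g(u',v')$ denotes $g(u'+v')$ and equals $u+v$, then uniqueness of the
Jordan decomposition gives $g(u')=u$ and $g(v')=v$. As $u$ and $u'$
both have centralizer $\g(I)$, this forces $g\in N$. So the fiber over
$u+v$ is $\{(g,g^{-1}(u),g^{-1}(v))\mid g\in N\}$, and all nonempty
fibers have dimension $\dim\g(I)=r-|I|+\dim\s(I)$. Consequently,
\begin{align*}
\dim X(I)&=m+2(r-|I|)+\dim\M(\s(I))-\dim\g(I)\\
&=m+r-c(\s(I)).
\end{align*}
In view of \eqref{dimC}, this is (ii). \quad$\square$
\end{nothing}

\begin{nothing}\label{setup}
Let $\s\neq0$ be a semisimple Lie algebra with adjoint group $S$. Fix a
Cartan subalgebra of $\s$ and a system of positive roots. Let $n$ be
the rank and $p$ the number of positive roots, so that $\dim\s=n+2p$.
Let $\fn$ be the sum of the positive root spaces. For a simple root
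$\alpha$, let $\fu(\alpha)$ be the hyperplane of $\fn$ obtained by
omitting the root space of $\alpha$. It is the nilradical of the Lie
algebra of the parabolic subgroup $P(\alpha)\subseteq S$ attached to
$\{\alpha\}$, and
\begin{equation}\label{p-1}
\dim S/P(\alpha)=\dim\fu(\alpha)=p-1.
\end{equation}

\begin{lemma}\label{bounds}\
\begin{enumerate}
\item[\rm(i)] $c(\s)\geqslant n$.
\item[\rm(ii)] $c(\s)\geqslant 2n+3-p$. This inequality is strict if
none of the algebras $\fu(\alpha)$ is commutative.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.} The commuting pairs whose first coordinate lies
in a given orbit $S(x)$ form a variety of dimension
$\dim S(x)+\dim\s_x=\dim\s$. By (F2), finitely many of these varieties
cover $\M(\s)$. So $\dim\M(\s)\leqslant\dim\s$, which is (i).

Let $(x,y)\in\M(\s)$ and let $V$ be the linear span of $x$ and $y$.
Being a commutative subalgebra, $V$ lies in a Borel subalgebra. Since
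$x$ and $y$ are nilpotent, we may assume after conjugation that
$V\subseteq\fn$. For each $z\in V$ we have $\s_z\supseteq\s_{x,y}$, so
$\dim\s_z>n$. By (F3), the space $V$ is therefore covered by the
finitely many hyperplanes $\fu(\alpha)$, and hence lies in one of them.
This shows that
\[
\M(\s)\subseteq\bigcup_{\alpha\text{ simple}}
S\bigl(\C(\fu(\alpha))\bigr).
\]
Since $\C(\fu(\alpha))$ is stable under $P(\alpha)$, we get from
\eqref{p-1} that
\[
\dim S\bigl(\C(\fu(\alpha))\bigr)\leqslant
\dim S/P(\alpha)+\dim\C(\fu(\alpha))\leqslant 3(p-1).
\]
The last inequality is strict if $\fu(\alpha)$ is not commutative,
because $\C(\fu(\alpha))$ is then a proper closed subset of
$\fu(\alpha)\times\fu(\alpha)$. Now (ii) follows from \eqref{c}, as
$2n+2p-3(p-1)=2n+3-p$. \quad$\square$
\end{nothing}

\section{\bf \boldmath$\M(\s)$ for three algebras $\s$ of rank
$\leqslant2$}

\begin{nothing}\label{rankone}{\it Case ${\sf A}_1$.}

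In $\mathfrak{sl}_2$ the centralizer of a nonzero element is a line.
Hence $\M(\mathfrak{sl}_2)=\{(0,0)\}$ and
\[
c(\mathfrak{sl}_2)=4.
\]
\end{nothing}

\begin{nothing}\label{ranktwo}{\it Cases ${\sf B}_2$ and ${\sf G}_2$.}

Here $l\in\{2,3\}$ stands for the lacety of $\s$. We claim that
\[
c(\s)\leqslant 5-l.
\]

Keep the notation of Subsection \ref{setup}. Let $\alpha$ be the short
simple root and $\beta$ the long one. The roots occurring in
$\fu:=\fu(\alpha)$ are those of the string
\[
\beta,\quad\beta+\alpha,\quad\ldots,\quad\gamma:=\beta+l\alpha,
\]
together with $2\beta+3\alpha$ when $l=3$. Thus $\dim\fu=2l-1$, and
looking at the coefficient of $\beta$ we see that
$\dim[\fu,\fu]\leqslant l-2$.

Choose root vectors $E_\delta$ such that $[E_\delta,E_{-\delta}]$ is
the coroot $H_\delta$. Let $h$ be the element of the Cartan subalgebra
with $\alpha(h)=0$ and $\beta(h)=2$. Since $\beta$ and $\gamma$ are not
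proportional, $h=aH_\beta+bH_\gamma$ for some $a,b\in k$. Put
\[
e:=E_\beta+E_\gamma\in\fu,\qquad f:=aE_{-\beta}+bE_{-\gamma}.
\]
As $\beta(h)=\gamma(h)=2$ and $\gamma-\beta=l\alpha$ is not a root,
$(e,h,f)$ is an $\mathfrak{sl}_2$-triple. All eigenvalues of $\ad h$
are even, so the representation theory of $\mathfrak{sl}_2$ gives
$\dim\s_e=\dim\s_h=4$.

Since $\ad e$ maps $\fu$ into $[\fu,\fu]$, we have
\[
\dim\fu_e\geqslant(2l-1)-(l-2)=l+1.
\]
For any $y\in\fu_e$, the operator $\ad y$ likewise maps $\fu_e$ into
$[\fu,\fu]$, so
\[
\dim\s_{e,y}\geqslant\dim\fu_{e,y}\geqslant(l+1)-(l-2)=3>\rk\s.
\]
Thus $\{e\}\times\fu_e\subseteq\M(\s)$. The fibers of the first
projection $\M(\s)\rightarrow\s$ over the orbit $S(e)$ therefore have
dimension at least $l+1$, and
\[
\dim\M(\s)\geqslant(\dim\s-4)+(l+1).
\]
By \eqref{c}, this is the claimed inequality.
\end{nothing}

\section{\bf Proofs of Theorems \ref{main}, \ref{component}, and
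\ref{rational}}

\begin{nothing}{\it Proof of Theorem {\rm\ref{main}}.}
By Lemma \ref{reduction},
\[
\cod_\C\irC=\min_{\varnothing\neq I\subseteq\Delta}c(\s(I)).
\]
If $l=1$, take for $I$ a single simple root. If $l>1$, take the two
ends of an edge of multiplicity $l$. Subsections \ref{rankone} and
\ref{ranktwo} show that the minimum is at most $5-l$.

It remains to prove that $c(\s(I))\geqslant5-l$ for every nonempty $I$.
Put $n=|I|$. By Lemma \ref{bounds}(i), we may assume that
$n+l\leqslant4$. Then $\s(I)$ has one of the following types, and
${\sf B}_2$ can occur only if $l=2$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
\s(I)&{\sf A}_1&2{\sf A}_1&{\sf A}_2&{\sf B}_2&3{\sf A}_1&
{\sf A}_1+{\sf A}_2&{\sf A}_3\\ \hline
p&1&2&3&4&3&4&6\\
2n+3-p&4&5&4&3&6&5&3
\end{array}
\]
So Lemma \ref{bounds}(ii) gives $c(\s(I))\geqslant5-l$ at once, except
in type ${\sf A}_3$. In that type the highest root is a sum of two
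positive roots in two ways,
\[
\alpha_1+(\alpha_2+\alpha_3)=(\alpha_1+\alpha_2)+\alpha_3,
\]
and omitting one simple root leaves at least one of them intact. Hence
no $\fu(\alpha)$ is commutative, the inequality of Lemma
\ref{bounds}(ii) is strict, and $c(\s(I))\geqslant4$. \quad$\square$
\end{nothing}

\begin{nothing}{\it Proof of Theorem {\rm\ref{component}}.}
Choose $\Delta$ so that it contains $\alpha$. We have
$\ft(\{\alpha\})=\Ker\alpha$ and $\M(\s(\{\alpha\}))=\{(0,0)\}$. So the
irreducible variety $Z:=\overline{G(\Ker\alpha\times\Ker\alpha)}$ is
the closure of $X(\{\alpha\})$. By Lemma \ref{reduction} and Subsection
\ref{rankone}, it lies in $\irC$ and has codimension $4$ in $\C$, as
does every $X(I)$ with $|I|=1$.

The number $\dim\g_{x_s}$ is the multiplicity of $0$ as a root of the
characteristic polynomial of $\ad x$. Therefore
\[
\Omega:=\{(x,y)\in\irC\mid\dim\g_{x_s}\leqslant r+2\}
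\]
is open in $\irC$. On $X(I)$ we have
$\dim\g_{x_s}\geqslant\dim\g(I)\geqslant r+2|I|$. Hence $\Omega$ is
covered by the sets $X(I)$ with $|I|=1$, and
$\dim\Omega\leqslant\dim Z$. Moreover, $\Omega$ meets $Z$, since it
contains $(t,0)$ for general $t\in\Ker\alpha$. An irreducible component
of $\irC$ containing $Z$ thus has a dense open subset lying in
$\Omega$. Its dimension is then at most $\dim Z$, so it equals $Z$.
\quad$\square$
\end{nothing}

\begin{nothing}{\it Proof of Theorem {\rm\ref{rational}}.}
Let $Y\subseteq\g$ be the open set of regular semisimple elements. The
dense open subset $\C\cap(Y\times\g)$ of $\C$ is the kernel of the
endomorphism $(x,y)\mapsto(x,[x,y])$ of the trivial vector bundle
$Y\times\g$ over $Y$. This endomorphism has constant rank $m-r$, so its
kernel is a Zariski locally trivial vector bundle of rank $r$. Hence
$\C$ is birationally isomorphic to $\g\times k^r$. \quad$\square$
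\end{nothing}

\begin{thebibliography}{TY}

\bibitem[Bu]{Bu} M.~Bulois, {\it Irregular locus of the commuting
variety of reductive symmetric Lie algebras and rigid pairs},
Transform. Groups {\bf 16} (2011), 1027--1061; arXiv:1009.0688.

\bibitem[Gi]{Gi} S.~Giannini, {\it Holomorphic flexibility properties
of strongly commuting varieties}, preprint (2026), arXiv:2611.05905.

\bibitem[K]{K} B.~Kostant, {\it The principal three-dimensional
subgroup and the Betti numbers of a complex simple Lie group}, Amer. J.
Math. {\bf 81} (1959), 973--1032.

\bibitem[LV]{LV} B.~Llopis Vidal, {\it Scheme of pairs of matrices with
vanishing commutator}, Reports@SCM {\bf 5} (2020), no.~1, 23--32.

\bibitem[Po]{Po} V.\,L.~Popov, {\it Irregular and singular loci of
commuting varieties}, Transform. Groups {\bf 13} (2008), 819--837;
arXiv:0801.3074.

\bibitem[Pr]{Pr} A.~Premet, {\it Nilpotent commuting varieties of
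reductive Lie algebras}, Invent. Math. {\bf 154} (2003), 653--683.

\bibitem[R]{R} R.\,W.~Richardson, {\it Commuting varieties of
semisimple Lie algebras and algebraic groups}, Compositio Math.
{\bf 38} (1979), 311--327.

\bibitem[SY]{SY} J.~Sempliner, X.~Yang, {\it On the normality of the
commuting scheme}, preprint (2026), arXiv:2609.27360.

\bibitem[TY]{TY} P.~Tauvel, R.\,W.\,T.~Yu, {\it Lie Algebras and
Algebraic Groups}, Springer Monographs in Mathematics, Springer,
Berlin, 2005.

\end{thebibliography}

\end{document}
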